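\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\spm}{\{-1,1\}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A Short Proof that Slicing the $n$-cube\\ Requires $n^{2/3}$ Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klein proved that a family of hyperplanes dissecting every edge of the cube $\spm^n$ has $\Omega(n^{2/3}/\log(n)^{4/3})$ members. We give a one-page proof of the slightly stronger bound $n^{2/3}$, valid for every $n$. The proof depends only on the signs of the coefficients, and its only estimate is the volume of a projection.
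\end{abstract}

\section{Introduction}

Let $Q_n$ be the graph on $\spm^n \subset \reals^n$ in which two vertices are adjacent when they differ in one coordinate. A hyperplane \emph{dissects} an edge, and the edge \emph{crosses} the hyperplane, if the two endpoints lie strictly on opposite sides of it.\footnote{If a hyperplane containing exactly one endpoint is also counted as dissecting the edge, the bound below holds with an extra factor $1/2$. To see this, replace each hyperplane by two nearby parallel copies, one on each side.} Write $H(n)$ for the least number of hyperplanes that together dissect every edge of $Q_n$. The coordinate hyperplanes show that $H(n) \leq n$. A construction of Paterson (see~\cite{Saks93}) gives $H(n) \leq \lceil 5n/6 \rceil$, and Soiffer et al.~\cite{S26} reached $4n/5+O(1)$. From below, O'Neil~\cite{ON71} proved $H(n) \geq \Omega(\sqrt{n})$. Yehuda and Yehudayoff~\cite{YY21} raised this to $\Omega(n^{0.51})$, and Klein~\cite{Klein22} to $\Omega(n^{2/3}/\log(n)^{4/3})$. Up to logarithmic factors, the exponent was then improved to $13/19$ by Sauermann and Xu~\cite{SX25} and to $8/9$ by Xie~\cite{Xie26}.\footnote{The arXiv listing of~\cite{Xie26} announces $n^{1-o(1)}$ in its title. We refer to the text that states the exponent $8/9$.} This note gives a short proof of Klein's theorem, in the following sharper form.

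\begin{theorem}\label{thm:main}
For every $n \geq 1$,
\[
	H(n) \geq n^{2/3}.
\]
\end{theorem}

The bounds of~\cite{SX25,Xie26} are asymptotically larger, so our contribution is the proof. The arguments in~\cite{YY21,Klein22,SX25,Xie26}, like the extension of Klein's method to threshold circuits in~\cite{ZL26}, decompose the coefficients according to their magnitudes, construct a point inside the solid cube, and round it to a vertex while controlling the error. The argument here has no decomposition and no rounding error to control. It needs neither tail bounds nor Littlewood--Offord inequalities.

\subsection{Proof overview}\label{ssec:overview}

\paragraph{Setting.}
Throughout, we fix $m \geq 1$ hyperplanes
\[
	H_\ell = \{ x \in \reals^n \mid \inner{v_\ell}{x} = t_\ell \}, \qquad \ell \in [m].
\]

\paragraph{Example of nonnegative coefficients.}
Suppose that all entries of all the $v_\ell$ are nonnegative. Walk from $(-1,\ldots,-1)$ to $(1,\ldots,1)$, raising one coordinate at a time. Each $\inner{v_\ell}{x}$ is nondecreasing along the walk, so each $H_\ell$ dissects at most one of its $n$ edges. Dissecting all of them therefore takes $m \geq n$.

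\paragraph{The general case.}
For arbitrary signs, each hyperplane has its own monotone paths. We look for one family of edges that can be swept out by monotone paths in $m$ different ways. To this end we pass to an auxiliary space $\reals^m$, with one axis for each hyperplane. In it we place $n$ \emph{walls}, one for each coordinate of the cube. A point off the walls describes a vertex of $Q_n$, by recording its side of every wall, and a point on a single wall describes an edge. The normals of the walls are sign vectors, chosen so that motion along the $\ell$'th axis traces a path on which $\inner{v_\ell}{x}$ is nondecreasing.

\paragraph{The distribution.}
Take a large ball in $\reals^m$, and choose an edge by picking a uniform point on the walls inside the ball. Measured in units of a central section of the ball, the walls have total area about $n$. The points whose edge crosses $H_\ell$ meet each line parallel to the $\ell$'th axis at most once, and their projection along that axis has area at most $1$. This projection shrinks every wall by a factor of exactly $\sqrt{m}$, so these points have area at most $\sqrt{m}$. If every edge is dissected, then $n \leq m \cdot \sqrt{m}$.

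\paragraph{Sources of the ideas.}
The plan of constructing a random edge that crosses each hyperplane with probability about $\sqrt{m}/n$ is Klein's~\cite{Klein22}. So is the idea of assigning independent parameters to the hyperplanes, and our sign vectors take the place of his rescaled dyadic pieces of $v_\ell$. The use of monotone paths is classical: it underlies~\cite{ON71} and the nonnegative case above~\cite{AZ90,GL94}. Labelling the faces of an arrangement by sign vectors is standard. So is bounding an area by counting intersections with parallel lines; compare the cylinder estimate in~\cite{Guth10}. No result of these papers is used in the proof.

\paragraph{Organization.}
Section~\ref{ssec:walls} introduces the walls. Section~\ref{ssec:random} defines the random edge, states a bound on its crossing probability, and deduces Theorem~\ref{thm:main}. Section~\ref{ssec:project} proves that bound.

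\section{Proof}

We write $e_1,\ldots,e_m$ for the standard basis of $\reals^m$, $\vol$ for $(m-1)$-dimensional volume, and $\omega$ for the volume of the unit ball of $\reals^{m-1}$. (When $m=1$, $\vol$ counts points and $\omega=1$.)

\subsection{Walls and edges}\label{ssec:walls}

\begin{definition}[Walls]\label{def:walls}
For $i \in [n]$, define $s_i \in \spm^m$ by setting $s_{i\ell}=1$ if $v_{\ell i} \geq 0$, and $s_{i\ell}=-1$ otherwise. Let
\[
	g_i(y) = \inner{s_i}{y} - i, \qquad W_i = \{ y \in \reals^m \mid g_i(y)=0 \}.
\]
We call $W_1,\ldots,W_n$ the walls. A point $y \in \reals^m$ is \emph{simple} if it lies on exactly one wall, and in that case we put
\[
	E(y) = \{ x \in \spm^n \mid x_i\, g_i(y) \geq 0 \text{ for all } i \in [n] \}.
\]
\end{definition}

For a simple point $y$, these inequalities determine all coordinates of $x$ but one. Thus $E(y)$ is an edge of $Q_n$. The distance of $W_i$ from the origin is $i/\sqrt{m}$, so the walls are distinct, and any two of them intersect in a set of volume zero.

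\subsection{A random edge}\label{ssec:random}

\begin{definition}\label{def:random}
Given $R>n$, let $B \subset \reals^m$ be the ball of radius $R$ about the origin, and let $S$ be the set of simple points in $B$. Let $Y$ be a random point of $S$, uniform with respect to $\vol$.
\end{definition}

The theorem follows from one estimate on the edge $E(Y)$.

\begin{proposition}\label{prop:cross}
For every $\ell \in [m]$,
\[
	\Pr[E(Y) \text{ crosses } H_\ell] \leq \frac{\sqrt{m}}{n} \left( \frac{R^2}{R^2-n^2} \right)^{(m-1)/2}.
\]
\end{proposition}

\begin{corollary}[Restatement of Theorem~\ref{thm:main}]
If $H_1,\ldots,H_m$ dissect all edges of $Q_n$, then $m \geq n^{2/3}$.
\end{corollary}

\begin{proof}
The edge $E(Y)$ always crosses some $H_\ell$, so the $m$ probabilities in Proposition~\ref{prop:cross} add up to at least $1$. Letting $R \to \infty$ with $m$ and $n$ fixed gives $1 \leq m^{3/2}/n$.
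\end{proof}

\subsection{Projecting along an axis}\label{ssec:project}

\begin{claim}\label{clm:line}
A line parallel to $e_\ell$ contains at most one simple point $y$ for which $E(y)$ crosses $H_\ell$.
\end{claim}

\begin{proof}
Suppose that $y$ and $y'=y+\lambda e_\ell$, with $\lambda>0$, are two such points. Choose endpoints $x \in E(y)$ and $x' \in E(y')$ with
\[
	\inner{v_\ell}{x} > t_\ell > \inner{v_\ell}{x'}.
\]
Some coordinate $i$ then has $v_{\ell i} x_i > v_{\ell i} x'_i$, which forces $x_i = s_{i\ell}$ and $x'_i = -s_{i\ell}$. By the definition of $E(y)$ and $E(y')$,
\[
	s_{i\ell}\, g_i(y) \geq 0 \geq s_{i\ell}\, g_i(y').
\]
This is impossible, since $s_{i\ell}\, g_i(y') = s_{i\ell}\, g_i(y) + \lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
Let $A$ be the set of $y \in S$ for which $E(y)$ crosses $H_\ell$. It is the intersection of $B$ with a union of faces of the arrangement of walls, and hence is measurable. The probability in question is $\vol(A)/\vol(S)$.

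Each wall is within distance $n$ of the origin, so it meets $B$ in an $(m-1)$-dimensional ball of radius at least $\sqrt{R^2-n^2}$. Almost every point of each wall is simple. Therefore
\begin{equation}\label{eq:S}
	\vol(S) \geq n\, \omega\, (R^2-n^2)^{(m-1)/2}.
\end{equation}

Let $\pi$ be the orthogonal projection onto $e_\ell^{\perp}$. On the wall $W_i$, it multiplies volumes by the absolute cosine of the angle between the normals $s_i$ and $e_\ell$, which is $|s_{i\ell}|/\|s_i\|_2 = 1/\sqrt{m}$. The sets $A \cap W_i$ partition $A$, and $\pi$ is injective on $A$ by Claim~\ref{clm:line}. So their images are disjoint subsets of $\pi(B)$, an $(m-1)$-dimensional ball of radius $R$. Hence
\begin{equation}\label{eq:A}
	\vol(A) = \sqrt{m} \sum_{i=1}^{n} \vol\bigl(\pi(A \cap W_i)\bigr) \leq \sqrt{m}\, \omega\, R^{m-1}.
\end{equation}
Dividing~\eqref{eq:A} by~\eqref{eq:S} completes the proof.
\end{proof}

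\begin{remark*}
Linearity of $\inner{v_\ell}{x}$ was used only to find the coordinate $i$ in Claim~\ref{clm:line}. Such a coordinate exists for any \emph{unate} function $f_\ell \colon \spm^n \to \{0,1\}$, that is, one which for some signs $s_{i\ell}$ is nondecreasing in each $s_{i\ell}x_i$, whenever $f_\ell(x) > f_\ell(x')$. The same proof therefore shows that if the endpoints of every edge of $Q_n$ are distinguished by one of $m$ unate functions, then $m \geq n^{2/3}$.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{AZ90}
R.~Ahlswede and Z.~Zhang.
An identity in combinatorial extremal theory.
\emph{Advances in Mathematics} 80 (1990), 137--151.

\bibitem{GL94}
C.~Gotsman and N.~Linial.
Spectral properties of threshold functions.
\emph{Combinatorica} 14 (1994), 35--50.

\bibitem{Guth10}
L.~Guth.
The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture.
\emph{Acta Mathematica} 205 (2010), 263--286.

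\bibitem{Klein22}
O.~Klein.
Slicing all edges of an $n$-cube requires $n^{2/3}$ hyperplanes.
In \emph{64th IEEE Symposium on Foundations of Computer Science} (2023), 1931--1936. arXiv:2212.03328.

\bibitem{ON71}
P.~E.~O'Neil.
Hyperplane cuts of an $n$-cube.
\emph{Discrete Mathematics} 1 (1971), 193--195.

\bibitem{Saks93}
M.~E.~Saks.
Slicing the hypercube.
In \emph{Surveys in Combinatorics, 1993}, London Mathematical Society Lecture Note Series 187, Cambridge University Press, 1993, 211--256.

\bibitem{SX25}
L.~Sauermann and Z.~Xu.
Improved lower bound for hypercube edge slicing.
arXiv:2510.16592 (2025).

\bibitem{S26}
D.~Soiffer, N.~Itty, C.~D.~Rosin, B.~Bruell, M.~DiCicco, G.~N.~S\'ark\"ozy, R.~Offstein and D.~Reichman.
Improved upper bounds for slicing the hypercube.
arXiv:2602.16807 (2026).

\bibitem{Xie26}
X.~Xie.
Slicing the hypercube requires $n^{8/9}$ hyperplanes.
arXiv:2612.14138 (2026).

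\bibitem{YY21}
G.~Yehuda and A.~Yehudayoff.
Slicing the hypercube is not easy.
arXiv:2102.05536 (2021).

\bibitem{ZL26}
H.~Zhou and J.~Li.
Improved wire lower bounds for constant-depth threshold circuits computing parity.
arXiv:2612.00239 (2026).

\end{thebibliography}

\end{document}
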